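# Noncoherent Capacity of the Massive MIMO Uplink under Arbitrary Spatial Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Shannon capacity of a block-fading uplink with $M$ antennas, $K$ users, coherence length $T$, arbitrary user covariance matrices, and no a priori channel state information. A fixed-point equation in the covariances defines a number $N$. Every code has sum rate at most $N$ times a logarithm of the system parameters. Orthogonal pilots with a bilinear receiver achieve a constant fraction of $N$ whenever the received power per spatial direction is bounded. Under this condition, the sum capacity is thus determined to within one logarithmic factor for all $M$, $K$ and $T\ge2$. Without any restriction on power, a log-determinant of the Gram matrix of the covariances determines the whole capacity region to within $T$ times a logarithm. A construction shows that pilot reuse with bilinear receivers can lose a power of $M$ when the power is unrestricted. For a linear array and the one-ring model with effective rank $r\ge T$, the sum capacity at fixed SNR is $M(T/r)^{2/3}$ up to a logarithmic factor.

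## I. Introduction

Massive MIMO [1] serves many users with a large array whose channels must be learned anew in every coherence block. Under i.i.d. fading, this limits the multiplexing gain to [2]

$$
n(1-n/T),\qquad n=\min\{M,K,\lfloor T/2\rfloor\}. \tag{1}
$$

Spatial correlation changes the picture. Users with disjoint angular supports can share a pilot [3], [4]. Björnson, Hoydis and Sanguinetti [5] and Neumann *et al.* [6] showed that, for fixed $K$, asymptotically linearly independent covariances already give unbounded rates. Nam, Caire, Debbah and Poor [7] asked how the capacity itself scales when $K$ grows with $M$. For random covariances of rank $o(M)$ and $K=o(M)$, they proposed the per-cell law

$$
(1-1/T)\,K\log(\mathsf{SNR}\,M/K). \tag{2}
$$

The difficulty lies in the converse. The results of [3]–[6] are achievable rates, and the upper bound in [7] is a sum of single-user bounds. The other converses known to us treat i.i.d. fading [8], one or two users at high SNR [9], [10], one user with many antennas [11], or particular input distributions [12]. None shows how the capacity depends on a given collection of covariances.

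We answer this question up to a logarithmic factor $\Lambda$ when the received power or the coherence length is bounded. Our first result is

$$
\frac{N}{350\max\{1,\rho\}}\;\le\; C_{\rm pil}\;\le\; C\;\le\;10\Lambda N. \tag{3}
$$

Here $C$ is the sum capacity, $C_{\rm pil}$ is the sum rate of a conventional pilot scheme, and $\rho$ is at most the total received SNR in the strongest spatial direction. The results differ from earlier work in four respects.

1. *Arbitrary covariances.* There is no assumption of randomness, sparsity or array geometry, and no limit is taken.
2. *A converse over all codes.* The upper bounds cover blind estimation, superimposed pilots and joint decoding. At bounded $\rho$, these techniques gain at most a logarithmic factor over pilot reuse.
3. *The capacity region at any power.* Theorem 2 approximates it to within a factor $O(T\Lambda)$.
4. *New scaling laws.* The exponent of the capacity depends on the smoothness of the angular power spectrum (Corollary 2).

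The converse starts from the fact that the users can only modulate the covariance of the received block. We approximate this covariance in a dictionary of matrices. The dictionary is paid for once, and each user pays only for the part of its contribution that the dictionary misses.

Several ingredients have precedents. Lemma 1 refines the fourth-moment bounds of [13], [14], in the spirit of the covering bound of [15]. The random split in Section V-B adapts the leverage-score argument of [16]. Theorem 1 uses the receiver of [6], the worst-case noise bound [17], random pilot access as in [18], and the fixed-point argument of [19]. Theorem 3 borrows topological alignment [20] and the high–low frequency method of incidence geometry [21].

Section II gives the model and Section III the results. Section IV develops the converse, and Section V proves the results.

*Notation.* Logarithms are natural and $[n]=\{1,\dots,n\}$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. We put $\|E\|_\Sigma=\|\Sigma^{-1/2}E\Sigma^{-1/2}\|_F$, which is nonincreasing in $\Sigma\succ0$. The Hermitian $n\times n$ matrices form a real Hilbert space $\mathbb H_n$ with $\langle E,F\rangle=\operatorname{tr}EF$. On it, $\mathcal I$ is the identity and $|E\rangle\langle E|$ is the operator $F\mapsto\langle E,F\rangle E$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants.

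## II. Preliminaries

### A. System Model

In each block, user $k$ sends $x_k\in\mathbb C^T$ and the receiver observes

$$
y=\sum_{k=1}^K x_k\otimes h_k+z,\qquad h_k\sim\mathcal{CN}(0,R_k),\quad z\sim\mathcal{CN}(0,I_{MT}). \tag{4}
$$

All channels and noises are independent, also across blocks. The nonzero covariances $R_k$ are known to all terminals, the realizations are known to none, and there is no feedback. User $k$ has average power at most $P_k$. Given $X=(x_1,\dots,x_K)$, the output is Gaussian with covariance

$$
\Sigma(X)=I+\sum_kB_k,\qquad B_k=x_kx_k^{\mathsf H}\otimes R_k .
$$

The capacity region $\mathcal C$ is the closure of the set of rate vectors $\mathsf r\ge0$ satisfying

$$
T\sum_{k\in A}\mathsf r_k\le I(X_A;y\mid X_{A^c},U)\quad\text{for all }A\subseteq[K], \tag{5}
$$

for some time-sharing variable $U$ and inputs that are independent given $U$, with $\mathbb E\|x_k\|^2\le TP_k$ [22]. The sum capacity is $C$. Define

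$$
\sigma=\max_k\max\Big\{P_k\operatorname{tr}R_k,\ \frac1{P_k\operatorname{tr}R_k}\Big\},\qquad \Omega=4KMT\sigma,\qquad \Lambda=\log\Omega .
$$

Thus $\Lambda$ grows like $\log M$ when $K$, $T$ and $\sigma$ are polynomial in $M$.

Cooperating base stations are covered by stacking their antennas. For $L$ noncooperating cells, the network capacity region lies between $L^{-1}\prod_\ell\mathcal C_\ell$ and $\prod_\ell\mathcal C_\ell$, where $\mathcal C_\ell$ is the region of cell $\ell$ in isolation. The inner bound is time sharing, and the outer bound reveals the intercell interference. Our results therefore extend to $L$ cells with an additional factor $L$.

### B. Pilot Reuse with Bilinear Equalization

Let $T\ge2$ and $\tau=\lfloor T/2\rfloor$, so that $T/3\le\tau\le T/2$. In each block, a public random schedule gives user $k$ a power $q_k$, with $\mathbb Eq_k\le P_k$, and one of $\tau$ orthogonal pilots, indexed by $g_k$. The user sends its pilot and then $T-\tau$ Gaussian data symbols, all at power $q_k$.

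Correlating with pilot $g$ gives $\psi_g=\sum_{j:g_j=g}\sqrt{\tau q_j}\,h_j+z_g$. From a received data vector $y_{\rm d}$, the receiver estimates the symbol of user $k$ by $\psi_{g_k}^{\mathsf H}W_ky_{\rm d}$. The matrix $W_k$ depends only on the covariances and the schedule. Put

$$
\Sigma_{\rm d}=I+\sum_jq_jR_j,\qquad \Sigma_g=I+\tau\sum_{j:g_j=g}q_jR_j .
$$

The Gaussian fourth-moment formula gives the SINR [6]

$$
\gamma_k=\frac{\tau q_k^2|\operatorname{tr}W_kR_k|^2}{\operatorname{tr}(W_k\Sigma_{\rm d}W_k^{\mathsf H}\Sigma_{g_k})+\tau\sum_{j\ne k:\,g_j=g_k}q_j^2|\operatorname{tr}W_kR_j|^2}. \tag{6}
$$

For Gaussian inputs, uncorrelated noise is no worse than independent Gaussian noise of the same power [17]. Hence the rates $(1-\tau/T)\,\mathbb E\log(1+\gamma_k)$ are achievable. Optimizing over schedules and equalizers gives a closed, convex, downward-closed region $\mathcal C_{\rm pil}\subseteq\mathcal C$, with largest sum rate $C_{\rm pil}$.

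## III. Main Results

### A. Sum Capacity for Every Coherence Length

Let $\Pi_k$ project onto $\min\{T,M\}$ leading eigenvectors of $R_k$, with ties broken arbitrarily. Put

$$
R_k''=\Pi_kR_k,\qquad R_k'=R_k-R_k'',\qquad \mu_k=\operatorname{tr}R_k''.
$$

Consider the following equations in $\eta_1,\dots,\eta_K\ge0$:

$$
\begin{gathered}
p_k=\frac1{\mu_k+\sqrt{T\eta_k}},\qquad \pi_k=\min\Big\{1,\frac{P_k}{p_k}\Big\},\\
\mathcal D=\sum_j\pi_jp_j^2\,|R_j'\rangle\langle R_j'|,\qquad \eta_k=\langle R_k',(\mathcal I+\mathcal D)^{-1}R_k'\rangle .
\end{gathered}\tag{7}
$$

**Theorem 1.** *Let $T\ge2$, and let the covariances and powers be arbitrary. The system (7) has a unique solution, which is the limit of its iteration from $\eta=0$. With*

$$
N=\sum_k\pi_k,\qquad \rho=\Big\|\sum_k\pi_kp_kR_k\Big\|\;\le\;\rho_0:=\Big\|\sum_kP_kR_k\Big\|,
$$

*the bounds (3) hold.*

*Proof:* See Section V-A.

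For example, if $P_k=\mathsf{SNR}/K$ and the covariances average to the identity, then $\rho_0=\mathsf{SNR}$, however strongly each channel is correlated. One more logarithm gives the whole region.

**Corollary 1.** *For $T\ge2$, $\ \mathcal C\subseteq O(\Lambda^2\max\{1,\rho_0\})\,\mathcal C_{\rm pil}$.*

### B. Capacity Region at Every SNR

Regard $X=(x_1,\dots,x_K)$ as a list of signatures. Define the Gram matrix

$$
G_{jk}(X)=\operatorname{tr}\big(\Sigma(X)^{-1}B_j\Sigma(X)^{-1}B_k\big),
$$

and let $f_X(A)=\log\det(I+G_A(X))$, where $G_A$ is the principal submatrix indexed by $A$. Call a random $X$ *admissible* if $\mathbb E\|x_k\|^2\le TP_k$ for all $k$. Its components may be dependent. Let $\mathcal G$ be the closure of the set of $\mathsf r\ge0$ such that, for some admissible $X$,

$$
\sum_{k\in A}\mathsf r_k\le\mathbb Ef_X(A)\quad\text{for all }A\subseteq[K].
$$

This is the rate region of a Gaussian multiple-access channel whose channel vectors are the whitened matrices $B_k$.

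**Theorem 2.** *For all $M,K,T\ge1$, all covariances and all powers,*

$$
\frac1{40T}\,\mathcal G\;\subseteq\;\mathcal C\;\subseteq\;300\Lambda\,\mathcal G .
$$

*Proof:* See Section V-B.

The factor $\rho$ in Theorem 1 cannot be replaced by a polylogarithm, even for short blocks.

**Theorem 3.** *For $T=4$ and infinitely many $M=K$, there are diagonal covariances and powers with $\Lambda\asymp\log M$ such that*

$$
C\gtrsim M,\qquad C_{\rm pil}\lesssim M^{41/42}\log M .
$$

*Proof:* See Appendix B.

### C. Scaling Laws for Linear Arrays

Under symmetry, one scalar equation suffices.

**Corollary 2.** *Let $T\ge2$, $P_k=\mathsf{SNR}/K$ with $\mathsf{SNR}\ge1$, $\operatorname{tr}R_k=M$ and $K^{-1}\sum_kR_k=I$. Suppose that the matrix $K^{-1}[\operatorname{tr}R_jR_k]$ is circulant, with eigenvalues $\lambda_m$. Let $N_*>0$ solve*

$$
N_*=T\sum_m\frac{\lambda_m}{N_*+\lambda_m}. \tag{8}
$$

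*If $\kappa\ge1$ satisfies $T\max_k\|R_k\|\le\kappa N_*$ and $N_*\le\kappa K$, then*

$$
\frac{N_*}{54\kappa^3}\le C_{\rm pil}\le C\le11\Lambda\,\mathsf{SNR}\,N_* .
$$

*In particular, take a uniform linear array with $[R_k]_{ab}=c_{a-b}e^{2\pi\mathrm i(a-b)k/K}$ and $K\ge M$. For $2\le T\le r\le M/2$ and $J=M/r$, the following models satisfy these hypotheses with $\kappa=O(1)$.*

| Model | $c_m$ | Order of $N_*$ |
|---|---|---|
| One-ring (flat angular spectrum) | $\dfrac{\sin(\pi m/J)}{\pi m/J}$ | $M(T/r)^{2/3}$ |
| Laplacian angular spectrum | $\dfrac1{1+(m/J)^2}$ | $M(T/r)^{4/5}$ |
| Exponential correlation | $e^{-\lvert m\rvert/J}$ | $M(T/r)\log(er/T)$ |

Both corollaries are proved in Section V-C.

### D. Interpretation of Main Results

In (7), $p_k$ is the power at which user $k$ reaches a constant SINR, and $\pi_k$ is the fraction of time for which it can afford that power. The two terms in $1/p_k$ are two ways of resolving a user. The first uses its $T$ strongest eigenmodes. The second uses the part of its covariance that the covariances of the active users do not explain. Theorem 1 says that, at bounded $\rho$, these two mechanisms account for the capacity up to a logarithm.

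Fix the angular spread $r/M$, the SNR and $T$, and let $K=M$. Up to logarithms, the three models have sum capacities $M^{1/3}$, $M^{1/5}$ and $M^0$. The rate at which the unlimited capacity of [5] grows therefore depends strongly on the shape of the angular spectrum.

The converse also restricts the range of (2). For covariances with trace $M$ and $r$ equal nonzero eigenvalues, (11) below with $\mathcal D=0$ and $R_k''=0$ gives $C\le8\Lambda\,\mathsf{SNR}\,M\sqrt{T/r}+1$. Hence (2) cannot hold for all $K=o(M)$. It fails, for instance, at $r=M^{1/2}$ and $K=M^{0.9}$.

## IV. A Converse for Covariance Modulation

**Lemma 1.** *Let $Z\succeq0$ be a random element of $\mathbb H_n$ with covariance operator $\mathcal V$. If $y\sim\mathcal{CN}(0,I+Z)$ given $Z$, then $I(Z;y)\le\log\det(\mathcal I+\mathcal V)$.*

*Proof:* Let $V=Z+\Xi$, where $\Xi$ is an independent standard Gaussian element of $\mathbb H_n$. Then

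$$
I(Z;y)\le I(Z;V)+I(Z;y\mid V),\qquad I(Z;V)\le\tfrac12\log\det(\mathcal I+\mathcal V).
$$

Put $\hat Z=\mathbb E[Z\mid V]\succeq0$. The divergence of $\mathcal{CN}(0,I+Z)$ from $\mathcal{CN}(0,I+\hat Z)$ is the Bregman divergence of $-\log\det$. The second derivative of $-\log\det$ at $\Sigma\succeq I$ in direction $E$ is $\|E\|_\Sigma^2\le\|E\|_F^2$. Using $\mathcal{CN}(0,I+\hat Z)$ as the auxiliary output law, we get

$$
I(Z;y\mid V)\le\tfrac12\mathbb E\|Z-\hat Z\|_F^2\le\tfrac12\operatorname{tr}\mathcal V(\mathcal I+\mathcal V)^{-1}\le\tfrac12\log\det(\mathcal I+\mathcal V).
$$

The middle step compares the conditional mean with the best linear estimator. ∎

**Theorem 4.** *Consider (4) with any subset of the users, independent inputs, and noise covariance $\Sigma_0\succeq I$. Let $R_k=R_k'+R_k''$ be any splitting into positive semidefinite matrices, and let $\mathcal A\succeq0$ be any operator on $\mathbb H_{MT}$. Put*

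$$
\tilde B_k=\Sigma_0^{-1/2}(x_kx_k^{\mathsf H}\otimes R_k')\Sigma_0^{-1/2},\qquad
\ell_k=\langle\tilde B_k,(\mathcal I+\mathcal A)^{-1}\tilde B_k\rangle+\|x_k\|^2\operatorname{tr}R_k'' .
$$

*Then, with $e_k=\mathbb E\|x_k\|^2\operatorname{tr}R_k$,*

$$
I(X;y)\le\log\det(\mathcal I+\mathcal A)+\sum_k\Big(8\Lambda\,\mathbb E\min\{\ell_k,T\}+\Omega^{-4}(1+3e_k)\Big). \tag{9}
$$

*Proof:* Let $b_k=\mathbf 1\{\ell_k>T\}$, which is a function of $x_k$. Given $X$, the output has the law of $y_1+y_2+y_3$, where the $y_i$ are independent centered Gaussian vectors with covariances

$$
\tfrac13\Sigma_0+\sum_k(1-b_k)x_kx_k^{\mathsf H}\otimes R_k',\quad
\tfrac13\Sigma_0+\sum_k(1-b_k)x_kx_k^{\mathsf H}\otimes R_k'',\quad
\tfrac13\Sigma_0+\sum_kb_kB_k .
$$

By data processing and conditional independence, $I(X;y)\le\sum_iI(X;y_i)$.

*First output.* After whitening, Lemma 1 applies with the bounded matrix $Z=3\sum_k(1-b_k)\tilde B_k$. Independence of the inputs gives $\mathcal V\preceq9\sum_k\mathbb E[(1-b_k)|\tilde B_k\rangle\langle\tilde B_k|]$. By concavity of $\log\det$,

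$$
I(X;y_1)\le\log\det(\mathcal I+\mathcal A+\mathcal V)\le\log\det(\mathcal I+\mathcal A)+\operatorname{tr}(\mathcal I+\mathcal A)^{-1}\mathcal V .
$$

*Second output.* The auxiliary law $\mathcal{CN}(0,\Sigma_0/3)$ gives $I(X;y_2)\le3\sum_k\mathbb E[(1-b_k)\|x_k\|^2]\operatorname{tr}R_k''$. Therefore

$$
I(X;y_1)+I(X;y_2)\le\log\det(\mathcal I+\mathcal A)+9\sum_k\mathbb E[(1-b_k)\ell_k]. \tag{10}
$$

*Third output.* This is the channel (4) with independent inputs $b_kx_k$. Reveal the fading, reduce the noise covariance to $I/3$, and reveal the other inputs in each term of the chain rule. With $\beta_k=\Pr(b_k=1)$, the Gaussian capacity bound and Jensen's inequality give

$$
I(X;y_3)\le\sum_k\Big(H(b_k)+\beta_kT\log\Big(1+\frac{3e_k}{\beta_kT}\Big)\Big).
$$

We have $H(b_k)\le\beta_k+\beta_k\log(1/\beta_k)$. Applying $\log u\le\Omega^{-4}u-1+4\Lambda$ to both logarithms bounds the $k$th term by $8\Lambda T\beta_k+\Omega^{-4}(1+3e_k)$. Since $9\le8\Lambda$, adding (10) proves (9). ∎

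Under the power constraint, the average of $\Omega^{-4}(1+3e_k)$ over the time-sharing variable is at most $\Omega^{-3}$.

Theorem 4 yields a bound that does not involve the input law. Fix any splitting and any $\mathcal D\succeq0$ on $\mathbb H_M$, and let

$$
\mu_k=\operatorname{tr}R_k'',\qquad \eta_k=\langle R_k',(\mathcal I+\mathcal D)^{-1}R_k'\rangle .
$$

Take $\Sigma_0=I$ and $\mathcal A=\mathcal I\otimes\mathcal D$ on $\mathbb H_{MT}=\mathbb H_T\otimes\mathbb H_M$. Then $\log\det(\mathcal I+\mathcal A)=T^2\log\det(\mathcal I+\mathcal D)$. With $q=\|x_k\|^2/T$, we have $\ell_k/T=Tq^2\eta_k+q\mu_k$, so

$$
\min\{\ell_k/T,1\}\le\min\{1,q(\mu_k+\sqrt{T\eta_k})\}.
$$

The right side is concave in $q$. Applying (9) given $U$ and averaging gives

$$
C\le T\log\det(\mathcal I+\mathcal D)+8\Lambda\sum_k\min\big\{1,P_k(\mu_k+\sqrt{T\eta_k})\big\}+K\Omega^{-3}. \tag{11}
$$

## V. Proofs of Main Results

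### A. Proof of Theorem 1

We first bound the rate of a random schedule.

**Lemma 2.** *Suppose that $a_k\in[0,1]$ and $p_k>0$ satisfy*

$$
a_kp_k\le P_k,\qquad p_k\|R_k\|\le1,\qquad \sum_ka_kp_kR_k\preceq I .
$$

*Then, for any nonzero matrices $W_k$,*

$$
C_{\rm pil}\ge\frac12\sum_ka_k\log\Big(1+\frac{\tau p_k^2|\operatorname{tr}W_kR_k|^2}{D_k}\Big),
$$

*where*

$$
D_k=7\|W_k\|_F^2+3\tau p_k\operatorname{tr}(W_k^{\mathsf H}R_kW_k)+\sum_ja_jp_j^2|\operatorname{tr}W_kR_j|^2 .
$$

*Proof:* Independently for each $j$, choose $g_j$ uniformly, and let $q_j=p_j$ with probability $a_j$ and $q_j=0$ otherwise. Condition on $q_k=p_k$, and write $W=W_k$ and $Z=\sum_{j\ne k}q_jR_j$.

Then $\Sigma_{\rm d}\preceq2I+Z$ and $\mathbb EZ\preceq I$. The average of $\Sigma_{g_k}$ over the pilots is $I+\tau p_kR_k+Z$. Also $\mathbb E\operatorname{tr}(WZW^{\mathsf H}Z)\le2\|W\|_F^2$. Indeed, the terms with distinct users contribute at most $\|W\|_F^2$ by independence, and the diagonal terms contribute at most $\|W\|_F^2$ because $q_jR_j\preceq I$.

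Expanding the denominator of (6) now shows that its mean is at most $D_k$. The claim follows from the convexity of $D\mapsto\log(1+c/D)$ and from $1-\tau/T\ge\frac12$. ∎

*The fixed point.* Write (7) as $\eta=\Phi(\eta)$. The weight $\pi_jp_j^2=\min\{p_j^2,P_jp_j\}$ decreases in $\eta_j$. Thus $\Phi$ is continuous, nondecreasing and bounded, and its iterates from $0$ increase to a fixed point.

For $t>1$ we have $\mathcal D(t\eta)\succeq\mathcal D(\eta)/t$, so $\Phi_k(t\eta)<t\Phi_k(\eta)$ whenever $R_k'\ne0$. At a fixed point, these coordinates are positive and the others vanish. Suppose that $\eta$ and $\tilde\eta$ are fixed points with $t=\max_k\tilde\eta_k/\eta_k>1$, the maximum being over the positive coordinates. Then $\tilde\eta_k\le\Phi_k(t\eta)<t\eta_k$ for all of them, a contradiction. This proves uniqueness.

*Upper bound.* By (7),

$$
T\operatorname{tr}\mathcal D(\mathcal I+\mathcal D)^{-1}=\sum_k\pi_kp_k^2T\eta_k\le N .
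$$

Since $\|R_k'\|\le\mu_k/T$ and $p_k\mu_k\le1$, we have $p_k\|R_k'\|\le1/T$ and hence $\|\mathcal D\|\le KM$. Lemma 3(c) in Appendix A gives $T\log\det(\mathcal I+\mathcal D)\le\Lambda N$.

The second term of (11) equals $8\Lambda N$. The third is at most $N$, because $\pi_k\ge\min\{1,P_k\mu_k\}\ge1/\Omega$. Hence $C\le10\Lambda N$.

*Lower bound.* The powers $p_k$ and the probabilities $a_k=\pi_k/\max\{1,\rho\}$ satisfy the hypotheses of Lemma 2. Ky Fan's principle states that $\operatorname{tr}\Pi R_j\le\mu_j$ for every orthogonal projection $\Pi$ of rank at most $T$. We choose $W_k$ according to the larger term of $1/p_k$.

*Case 1: $\mu_k\ge\sqrt{T\eta_k}$.* Take $W_k=\Pi_k$. The numerator in Lemma 2 is $\tau p_k^2\mu_k^2\ge T/12$. Since $p_j\operatorname{tr}\Pi_kR_j\le1$,

$$
D_k\le7T+3\tau+\sum_ja_jp_j\operatorname{tr}\Pi_kR_j\le9.5\,T .
$$

The ratio is at least $1/114$.

*Case 2: $\mu_k<\sqrt{T\eta_k}$.* Put $V=(\mathcal I+\mathcal D)^{-1}R_k'$ and $W_k=(I-\Pi_k)V$. Then

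$$
\operatorname{tr}W_kR_k=\eta_k=\|V\|_F^2+\langle V,\mathcal DV\rangle .
$$

The numerator is $\tau p_k^2\eta_k^2\ge\eta_k/12$. Moreover, $\|W_k\|_F\le\|V\|_F$ and

$$
\tau p_k\operatorname{tr}(W_k^{\mathsf H}R_kW_k)=\tau p_k\operatorname{tr}(VR_k'V)\le\tfrac12\|V\|_F^2 .
$$

For the last term of $D_k$, write

$$
\operatorname{tr}W_kR_j=\operatorname{tr}VR_j'+\operatorname{tr}VR_j''-\operatorname{tr}\Pi_kVR_j .
$$

By Cauchy–Schwarz and Ky Fan's principle, each of the last two traces has squared modulus at most $\mu_j\operatorname{tr}(VR_jV)$. Using $p_j\mu_j\le1$, $a_j\le\pi_j$ and $\sum_ja_jp_jR_j\preceq I$, we obtain

$$
\sum_ja_jp_j^2|\operatorname{tr}W_kR_j|^2\le3\langle V,\mathcal DV\rangle+6\|V\|_F^2 .
$$

Thus $D_k\le14.5\,\eta_k$, and the ratio is at least $1/174$.

In both cases the logarithm in Lemma 2 is at least $1/175$, so $C_{\rm pil}\ge\sum_ka_k/350$. ∎

### B. Proof of Theorem 2

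*Converse.* The signals of a random half of the users will serve both as the noise and as the dictionary for the other half.

Fix an input law in (5) and a set $A$. Let $S$ be a uniformly random subset of $[K]$, independent of everything else. Let $X^S$ be $X$ with the users outside $S$ set to zero, and put $\Sigma_S=\Sigma(X^S)$. The chain rule, the conditional independence of the inputs, and the symmetry between $S$ and $S^c$ give

$$
I(X_A;y\mid X_{A^c},U)\le2\,\mathbb E_S\,I(X_{A\setminus S};y\mid X_{A^c\cup S},U).
$$

Reveal the fading of the users in $A^c\setminus S$ and subtract their signals. Given $(U,X_S)$, what remains is the channel (4) with users $A\setminus S$ and noise covariance $\Sigma_S$. Apply Theorem 4 with $R_k''=0$ and

$$
\mathcal A=\sum_{j\in A\cap S}|\tilde B_j\rangle\langle\tilde B_j|,\qquad\tilde B_j=\Sigma_S^{-1/2}B_j\Sigma_S^{-1/2}.
$$

Then $\log\det(\mathcal I+\mathcal A)=f_{X^S}(A)$. By Lemma 3(a),

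$$
\ell_k=\min_c\Big\{\|c\|^2+\Big\|B_k-\sum_{j\in A\cap S}c_jB_j\Big\|_{\Sigma_S}^2\Big\}.
$$

For $k\in A\cap S$, let $t_k(S)$ be the $k$th diagonal entry of $G_A(I+G_A)^{-1}$, evaluated at $X^S$. We claim that

$$
\min\{\ell_k,1\}\le9\,t_k(S\cup\{k\})\qquad\text{for }k\in A\setminus S. \tag{12}
$$

Let $\gamma$ be the above minimum with $\Sigma_S$ replaced by $\Sigma'=\Sigma_S+B_k$. By Lemma 3(b), $t_k(S\cup\{k\})=\gamma/(1+\gamma)$, so (12) is clear if $\gamma>1/8$.

If $\gamma\le1/8$, take the minimizer $c$ and its residual $E$. Then

$$
B_k=\sum_jc_jB_j+E\preceq(\|c\|+\|E\|_{\Sigma'})\,\Sigma'\preceq\sqrt{2\gamma}\,\Sigma'\preceq\tfrac12\Sigma' .
$$

Hence $\Sigma_S\succeq\Sigma'/2$ and $\ell_k\le4\gamma\le9\gamma/(1+\gamma)$. This proves (12).

Since $S$ is uniform,

$$
\mathbb E\sum_{k\in A\setminus S}t_k(S\cup\{k\})=\mathbb E\sum_{k\in A\cap S}t_k(S)\le\mathbb Ef_{X^S}(A).
$$

Combining this with (9), (12) and $\min\{\ell_k,T\}\le T\min\{\ell_k,1\}$ gives

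$$
\sum_{k\in A}\mathsf r_k\le146\Lambda\,\mathbb Ef_{X^S}(A)+|A|\Omega^{-3}.
$$

To absorb the last term, let $X^0$ activate one uniformly chosen user $k$ with $\|x_k\|^2=TP_k$. Then $\|B_k\|\ge1/(M\sigma)$, so $G_{kk}\ge(2M\sigma)^{-2}$ and $\mathbb Ef_{X^0}(A)\ge|A|\Omega^{-2}$. The equal mixture $X^*$ of $X^S$ and $X^0$ is admissible and does not depend on $A$. It satisfies $\sum_{k\in A}\mathsf r_k\le300\Lambda\,\mathbb Ef_{X^*}(A)$ for every $A$.

*Achievability.* Use an admissible $X$ as the time-sharing variable and condition on it. User $k$ sends $\sqrt{a_k}\,x_k$, where the $a_k$ are independent and uniform on $[0,1]$. With $\Sigma=\Sigma(X)$ and $\tilde B_k=\Sigma^{-1/2}B_k\Sigma^{-1/2}$, the receiver forms

$$
\Sigma^{-1/2}(yy^{\mathsf H}-I)\Sigma^{-1/2}=\sum_ka_k\tilde B_k+\Xi .
$$

Given $a$, the vector $y$ is Gaussian with covariance at most $\Sigma$. Hence $\mathbb E[\Xi\mid a]=0$ and $\mathbb E\langle F,\Xi\rangle^2\le\|F\|_F^2$ for every Hermitian $F$.

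Fix $k\in A$ and subtract the terms with $j\notin A$ or $j<k$. Correlate the remainder with

$$
F=\Big(\mathcal I+\tfrac1{12}\sum_{j\in A,\,j>k}|\tilde B_j\rangle\langle\tilde B_j|\Big)^{-1}\tilde B_k .
$$

This yields an affine estimate of $a_k$ with mean squared error at most $1/(12(1+\nu_k))$, where $\nu_k=\langle F,\tilde B_k\rangle/12$. The chain rule, Lemma 4 and Lemma 3(b) give

$$
I(a_A;y\mid a_{A^c})\ge0.3\sum_{k\in A}\log(1+\nu_k)=0.3\log\det\Big(I+\frac{G_A}{12}\Big)\ge\frac{f_X(A)}{40}.
$$

Averaging over $X$ and using (5) completes the proof. ∎

### C. Proofs of the Corollaries

*Corollary 1.* Take weights $w_k\ge0$ with $\max_kw_k=1$, and let $h$ be the largest weighted sum rate in $\mathcal C_{\rm pil}$. A single user has $\rho\le1$, so Theorem 1 for a user of weight one gives $h\ge1/(350\Omega)$.

For the subsystem $A_t=\{k:w_k>t\}$, the pilot sum rate is at most $h/t$. Let $\mathsf r\in\mathcal C$. Theorem 1 for this subsystem gives

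$$
\sum_kw_k\mathsf r_k=\int_0^1\sum_{k\in A_t}\mathsf r_k\,dt\le\int_0^1\min\Big\{10\Lambda K,\ \frac{3500\Lambda\max\{1,\rho_0\}h}{t}\Big\}dt .
$$

Splitting the integral at $t=\Omega^{-2}$ bounds it by $O(\Lambda^2\max\{1,\rho_0\})\,h$. The claim follows because $\mathcal C_{\rm pil}$ is closed, convex and downward closed. ∎

*Corollary 2.* Let $\mathcal D=(N_*K)^{-1}\sum_j|R_j\rangle\langle R_j|$. Its nonzero eigenvalues are the nonzero numbers $\lambda_m/N_*$. By circulant symmetry and (8), for every $k$,

$$
\eta:=\langle R_k,(\mathcal I+\mathcal D)^{-1}R_k\rangle=\sum_m\frac{\lambda_m}{1+\lambda_m/N_*}=\frac{N_*^2}{T}.
$$

Also $\sum_m\lambda_m=\|R_k\|_F^2\in[1,M^2]$. Then (8) gives $N_*\ge2/(N_*+1)$, so $N_*\ge1$ and $\|\mathcal D\|\le M^2$. Using (11) with $R_k''=0$ and Lemma 3(c), we get $C\le2\Lambda N_*+8\Lambda\,\mathsf{SNR}\,N_*+1$, which implies the upper bound.

For the lower bound, apply Lemma 2 with

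$$
p_k=\frac1{\kappa N_*},\qquad a_k=\frac{N_*}{\kappa K},\qquad W_k=(\mathcal I+\mathcal D)^{-1}R_k .
$$

Here $p_k\|R_k\|\le1/T$ and $a_kp_k^2\le1/(N_*K)$, so $D_k\le8.5\,\eta$. The ratio in Lemma 2 is at least $1/(26\kappa^2)$, and $C_{\rm pil}\ge N_*/(54\kappa^3)$.

For the linear array, $K\ge M$ implies $K^{-1}\sum_kR_k=I$. The eigenvalues $\lambda_m$ are obtained by summing the numbers $\hat\lambda_m=(M-|m|)|c_m|^2$, $|m|<M$, over residue classes modulo $K$. Each class has at most two terms. The sum in (8) is therefore within a factor two of $S(N_*)$, where

$$
S(u)=\sum_{|m|<M}\frac{\hat\lambda_m}{u+\hat\lambda_m}.
$$

Let $N_0$ be the entry of the table, so that $TJ\le N_0\le M$. In each model, $\hat\lambda_m\gtrsim N_0$ for a constant fraction of the lags $|m|\le N_0/T$. For the one-ring model this uses $J\ge2$, which keeps $|\sin(\pi m/J)|$ bounded away from zero on a constant fraction of the lags.

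The envelopes $MJ^2/m^2$, $MJ^4/m^4$ and $Me^{-2|m|/J}$ show that the remaining lags contribute $O(N_0/T)$ to $S(N_0)$. Thus $TS(N_0)\asymp N_0$. Since the right side of (8) is decreasing, $N_*\asymp N_0$.

Finally, $\|R_k\|$ is at most the supremum of the spectral density, which is $O(J)$. Hence $\kappa=O(1)$ suffices. ∎

## VI. Conclusion

The results have three consequences.

- At bounded received power per spatial direction, the sum capacity of any correlated Rayleigh uplink is given by (7) up to a logarithm, and pilot reuse attains it to that accuracy.
- At fixed coherence length and any power, the Gram matrix of the whitened covariances determines the capacity region up to a logarithm.
- The effective rank does not determine the scaling law. The shape of the angular spectrum changes the exponent.

The gaps are multiplicative and the constants have not been optimized, so the theorems identify scaling laws and do not give exact rates. A polylogarithmic gap that is uniform in both $T$ and the received power remains open, as does the downlink.

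## Appendix A: Useful Lemmas

**Lemma 3.** *Let $b,b_1,\dots,b_n$ lie in a real Euclidean space. Put $\mathcal D=\sum_j|b_j\rangle\langle b_j|$ and $\gamma=\langle b,(\mathcal I+\mathcal D)^{-1}b\rangle$.*

*(a) $\gamma=\min_c\{\|c\|^2+\|b-\sum_jc_jb_j\|^2\}$.*

*(b) If $G$ is the Gram matrix of $(b,b_1,\dots,b_n)$, then $\det(I+G)=(1+\gamma)\det(\mathcal I+\mathcal D)$, and the first diagonal entry of $G(I+G)^{-1}$ is $\gamma/(1+\gamma)$.*

*(c) With $d=\operatorname{tr}\mathcal D(\mathcal I+\mathcal D)^{-1}$, we have $d\le\log\det(\mathcal I+\mathcal D)\le(1+\log(1+\|\mathcal D\|))\,d$.*

*Proof:* Part (a) is the ridge regression formula. Part (b) follows from the rank-one determinant and inversion formulas. Part (c) applies $\frac u{1+u}\le\log(1+u)\le\frac u{1+u}(1+\log(1+u))$ to each eigenvalue. ∎

**Lemma 4.** *Let $a$ be uniform on $[0,1]$. If $a$ can be estimated from $O$ with mean squared error at most $e^{-u}/12$, where $u\ge0$, then $I(a;O)\ge0.3u$.*

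*Proof:* The Gaussian entropy bound gives $I(a;O)\ge\frac12(u-\log(\pi e/6))$, which suffices for $u\ge1$. For $u\le1$, use $\mathbb Ee^{t(a-1/2)}\le e^{t^2/24}$ in the Donsker–Varadhan inequality, applied to each posterior law. This gives

$$
I(a;O)\ge6\operatorname{Var}(\mathbb E[a\mid O])\ge\tfrac12(1-e^{-u})\ge0.3u.\qquad∎
$$

## Appendix B: Proof of Theorem 3

*Construction.* For an integer $n\ge2$, define the subsets of $\mathbb Z^3$

$$
\mathsf W_0=\{(a,b,ab+t):a,b\in[n^5],\ t\in[n^2]\},\qquad\mathsf W_1=\mathsf W_0+(0,0,n^3).
$$

Both have size $\Delta=n^{12}$. Let $\mathsf U=[n^{10}]^3$ and $\mathsf V=[3n^{10}]^3$, so that $\mathsf U+\mathsf W_1\subseteq\mathsf V$.

Index both users and antennas by pairs $k=(u_k,w_k)\in\mathsf U\times\mathsf W_1$. Then $M=K=n^{42}$. Put $v_k=u_k+w_k$. At most $\Delta$ users share a value of $v_k$. Define diagonal covariances by

$$
[R_k]_{mm}=\mathbf 1\{m=k\}+\frac{n^2}{\Delta^2}\mathbf 1\{v_k-u_m\in\mathsf W_0\}.
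$$

We call these two terms the direct part and the cross part.

For $v=(a,b,c)$, let

$$
Q(v)=c-ab,\qquad x(v)=(c-ab,\,a,\,b,\,1)^{\mathsf T},\qquad \xi(v)=(1,\,b,\,a,\,-c-ab)^{\mathsf T}.
$$

Then $\xi(u)^{\mathsf T}x(v)=Q(v-u)$. Set $x_k=n^{20}x(v_k)$ and $P_k=\|x_k\|^2/4$. These choices give $\Lambda\asymp\log M$.

*Lower bound on $C$.* Let $\zeta_m=\xi(u_m)\otimes\mathbf e_m$, where $\mathbf e_m$ is the $m$th unit vector, and put

$$
D_{mk}=\frac{\zeta_m^{\mathsf H}B_k\zeta_m}{\zeta_m^{\mathsf H}\Sigma(X)\zeta_m}.
$$

We have $Q\ge n^3$ on $\mathsf W_1$ and $|Q|\le n^2$ on $\mathsf W_0$. So user $m$ contributes at least $n^{46}$ to the denominator, and the other users together contribute at most $n^{46}$. The noise contributes $\|\xi(u_m)\|^2\le7n^{40}\le n^{46}$.

Hence $D$ is nonnegative, with row sums at most one and diagonal entries at least $1/3$. Its singular values have sum at least $K/3$ and sum of squares at most $K$, so at least $K/36$ of them are at least $1/6$.

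The covariances are diagonal, so the vectors $\Sigma(X)^{1/2}\zeta_m$ are orthogonal. The projections onto them are orthonormal in $\mathbb H_{MT}$, and Bessel's inequality gives $G(X)\succeq D^{\mathsf T}D$. Thus $f_X([K])\gtrsim K$. The inputs of Section V-B achieve sum rate at least $f_X([K])/(40T)$, so $C\gtrsim M$.

*A Fourier estimate.* Let $(\mathcal T_if)(u)=\Delta^{-1}\sum_{w\in\mathsf W_i}f(u+w)$. We claim that

$$
\|\mathcal T_1-\mathcal T_0\|_{\ell_2\to\ell_2}\le20/n. \tag{13}
$$

Write $\mathsf e(s)=e^{2\pi\mathrm is}$. At frequency $(\alpha,\beta,\theta)$ with $|\theta|\le\frac12$, the Fourier multiplier has modulus

$$
|\mathsf e(\theta n^3)-1|\cdot\big|\mathbb E_{t\in[n^2]}\mathsf e(\theta t)\big|\cdot\big|\mathbb E_{a,b\in[n^5]}\mathsf e(\alpha a+\beta b+\theta ab)\big|.
$$

The three factors are always at most $2$, $1$ and $1$. There are three ranges of $\theta$.

- If $|\theta|\le n^{-4}$, the first factor is at most $2\pi/n$.
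- If $|\theta|\ge1/n$, the second is at most $1/(2n)$.
- Otherwise, the fraction of $a$ for which $\theta a+\beta$ is within $|\theta|$ of an integer is at most $3(n^5|\theta|+2)/n^5\le9/n$. For every other $a$, the average over $b$ has modulus at most $1/(2n^5|\theta|)\le1/(2n)$.

This proves (13).

*Upper bound on $C_{\rm pil}$.* Fix a realization of the schedule and a pilot $g$, and put $\varepsilon_k=\tau q_k\mathbf 1\{g_k=g\}$. Since $\Sigma_{\rm d}\succeq\Sigma_g/\tau$, Cauchy–Schwarz in (6) gives, for every user of this pilot,

$$
\log(1+\gamma_k)\le\sqrt{\gamma_k}\le\|\varepsilon_kR_k\Sigma_g^{-1}\|_F .
$$

By the triangle inequality, we may bound the cross and direct parts separately.

Users with the same $v_k=v$ have the same cross part. Their cross contributions therefore add up to $\|E_v\|_F$, where the $E_v\succeq0$ are diagonal and $\sum_vE_v\preceq I$. The total is at most

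$$
\sum_v\sqrt{\operatorname{tr}E_v}\le\sqrt{|\mathsf V|M}\lesssim M/n .
$$

For the direct parts, let $\phi(v)=\Delta^{-1}\sum_{k:v_k=v}\varepsilon_k$. User $k$ contributes

$$
\frac{\varepsilon_k}{1+\varepsilon_k+n^2(\mathcal T_0\phi)(u_k)}\le1 .
$$

At most $\Delta|\mathsf V|/n=27M/n$ users have $\varepsilon_k>n\phi(v_k)$.

Let $t(u)$ be the largest power of two not exceeding $1+n^2(\mathcal T_0\phi)(u)$, and let $\phi_t=\min\{1,n\phi/t\}$. The remaining users contribute at most $\Delta\sum_{u\in\mathsf U}(\mathcal T_1\phi_{t(u)})(u)$. By the choice of $t(u)$, we have $(\mathcal T_0\phi_{t(u)})(u)\le2/n$. For each fixed $t$, (13) gives

$$
\sum_{u\in\mathsf U}|(\mathcal T_1-\mathcal T_0)\phi_t(u)|\le\frac{20}n\sqrt{|\mathsf U||\mathsf V|}.
$$

The function $t(u)$ takes at most $1+\log_2(1+n^2\sum_k\varepsilon_k)$ values. By Jensen's inequality and the power constraint, the mean of this number is $O(\log n)$. Summing over the two pilots gives $C_{\rm pil}\lesssim(M/n)\log n\asymp M^{41/42}\log M$. ∎
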